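# Intersecting families of phylogenetic trees

Claude

*Autonomous unpublished manuscript*

We prove an Erdős–Ko–Rado theorem for binary trees with $n$ labeled leaves. For every $n\ge4$, a family of such trees in which any two share a non-trivial split has at most $(2n-7)!!$ members, and the only extremal families consist of all trees with a prescribed cherry. This establishes the conjecture of Olarte, Santos, Spreer and Stump for the complex of phylogenetic trees, in all dimensions. The result follows from a sharp lower bound on the number of trees that share no split with some member of the family. That bound also gives an analogue of Hilton's theorem on cross-intersecting families.

## 1. Introduction

How many leaf-labeled trees can be chosen so that any two have an internal edge in common? To make the question precise, we describe trees by their splits, as is customary in phylogenetics [19]. Write $[n]=\{1,\dots,n\}$. A *split* of $[n]$ is a partition

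$$e=\{S,[n]\setminus S\}$$

into two non-empty parts. It is *non-trivial* if both parts have at least two elements. A non-trivial split with a part of size two is a *cherry*. Two splits are *compatible* if a part of one is contained in a part of the other.

Let $\mathbb T_n$ be the set of unrooted trees whose leaves are labeled bijectively by $[n]$ and whose other vertices have degree three. We identify an edge with the split obtained by deleting it. The edge set $E(T)$ of $T\in\mathbb T_n$ then consists of $n$ trivial splits, the *pendant* edges, and $n-3$ non-trivial splits, the *internal* edges. The letter $T$ will also stand for the set of internal edges, so that $T\cap T'$ is the set of non-trivial splits common to $T$ and $T'$. Two trees *meet* if $T\cap T'\ne\varnothing$, and are *disjoint* otherwise. We call

- a family $\mathcal F\subseteq\mathbb T_n$ *intersecting* if any two of its members meet;
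- two families *cross-intersecting* if each member of one meets each member of the other;
- the family of all trees containing a given cherry a *cherry star*.

Since the theorem of Erdős, Ko and Rado [6], there has been much interest in set systems whose largest intersecting subfamilies are *stars*, that is, consist of all members containing a fixed element. Kalai conjectured that the triangulations of a convex polygon, viewed as sets of diagonals, have a largest intersecting family of this kind. See [15] for the conjecture and Leader and Tan [13] for partial results.

Olarte, Santos, Spreer and Stump [15] extended the conjecture to the facets of every pure flag simplicial complex without boundary. Here *pure* means that all facets have the same size, *flag* that every set of pairwise adjacent vertices is a face, and *without boundary* that every non-maximal face lies in at least two facets. They proved their conjecture in dimensions up to three. For clique complexes of complete multipartite graphs, it follows from work of Holroyd, Spencer and Talbot [9].

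The trees in $\mathbb T_n$ are the facets of such a complex, of dimension $n-4$. It is the link of the origin in the tree space of Billera, Holmes and Vogtmann [1]. We will use the following classical facts about it.

**Proposition 1.** *Let $n\ge4$.*

(i) *A tree in $\mathbb T_n$ is determined by its internal edges. The sets that arise are the maximal sets of pairwise compatible non-trivial splits.*

(ii) *For $e\in T\in\mathbb T_n$, exactly three trees contain $T\setminus\{e\}$, and their three remaining splits are pairwise incompatible. The two trees other than $T$ are called the* flips *of $T$ at $e$.*

(iii) *Any two trees in $\mathbb T_n$ are joined by a sequence of flips.*

(iv) *For $p\in E(T)$, let $T^p$ be obtained by attaching leaf $n+1$ to a new vertex subdividing $p$. Every tree in $\mathbb T_{n+1}$ equals $T^p$ for exactly one pair $(T,p)$. Consequently,*

$$N_n:=|\mathbb T_n|=(2n-5)!!=1\cdot3\cdots(2n-5).$$

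**Proof.** Part (i) is Buneman's theorem [3]; see also [19]. For (ii), contract $e$. The resulting vertex of degree four can be resolved in three ways. Flips are also known as nearest neighbor interchanges, and (iii) is due to Robinson [17]. In (iv), the pair $(T,p)$ is recovered by deleting leaf $n+1$. This is the growth rule of the uniform tree; see Rémy [16] or [14], Section 4. □

Deleting one leaf of the cherry shows that a cherry star has $N_{n-1}=(2n-7)!!$ members, where $N_3=1$. Our main result is that these are the largest intersecting families.

**Theorem 2.** *For every $n\ge4$, an intersecting family $\mathcal F\subseteq\mathbb T_n$ satisfies*

$$|\mathcal F|\le(2n-7)!!,$$

*with equality if and only if $\mathcal F$ is a cherry star.*

Equivalently, any larger family contains two trees at the greatest possible Robinson–Foulds distance [18]. Treating one leaf as a root gives a version for rooted trees, in which a *clade* is the set of leaves descending from a vertex.

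**Corollary 3.** *Let $m\ge3$. If any two members of a family of rooted binary trees with leaf set $[m]$ share a clade $C$ with $2\le|C|\le m-1$, then the family has at most $(2m-5)!!$ members. Equality holds exactly for the families of all trees containing a fixed clade of size $2$ or $m-1$.*

The bound in Theorem 2 follows from [15] when $n\le7$, and we know of no earlier proof for any larger $n$. Two neighboring problems have been solved by different methods. Frankl et al. [7] determined the largest edge-intersecting families of spanning trees of the complete graph on $n\ge2^{19}$ vertices, using the spread approximations of Kupavskii and Zakharov [12]. Chang, Liu and Liu [4] proved Chvátal's conjecture; see also [5]. Their theorem shows that a star is optimal when all multifurcating trees are admitted, but it does not give the corresponding statement for facets. The present paper treats the complex of trees only. It does not settle the conjecture of [15] for general complexes.

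The proof is an induction on the number of leaves. Section 2 shows that many flips lead out of any intersecting family. Section 3 relates flips to the positions at which a new leaf can be attached. These two ingredients are combined in Section 4 to prove an inequality stronger than the bound in Theorem 2. Section 5 identifies the cases of equality and treats cross-intersecting families.

## 2. Flips and exits

Fix $n\ge4$ and put $d=n-3$. An *exit* of a family $\mathcal Y\subseteq\mathbb T_n$ is a pair $(T,e)$ with $e\in T\in\mathcal Y$ such that at least one flip of $T$ at $e$ lies outside $\mathcal Y$. The next lemma is proved by a path-counting argument of the kind used to bound the conductance of Markov chains [10].

**Lemma 4.** *If $\mathcal X\subseteq\mathcal Y\subseteq\mathbb T_n$ and the families $\mathcal X$ and $\mathcal Y$ are cross-intersecting, then $\mathcal Y$ has at least $|\mathcal X|$ exits.*

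**Proof.** By an *ordered tree* we mean a tree together with an arrangement of its internal edges in positions $1,\dots,d$. Start from a uniform random ordered tree $T_0$. For $j=1,\dots,d$, obtain $T_j$ from $T_{j-1}$ by performing one of the two flips at the edge in position $j$, chosen by a fair coin, and placing the new edge in position $j$.

The ordered trees that agree outside position $j$ form classes of size three, and step $j$ preserves the uniform distribution on each class. Hence each $T_j$ is a uniform ordered tree.

The split inserted at step $j$ is incompatible with the split it replaces. The latter belongs to $T_0$, so the former does not. It follows that $T_d\cap T_0=\varnothing$. On the event $\{T_0\in\mathcal X\}$ we therefore have $T_0\in\mathcal Y$ and $T_d\notin\mathcal Y$. So, for some $j$, the tree $T_{j-1}$ and its edge in position $j$ form an exit of $\mathcal Y$.

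For fixed $j$, this pair is uniform among the $dN_n$ pairs $(T,e)$ with $e\in T$. If $\mathcal Y$ has $x$ exits, a union bound gives

$$\frac{|\mathcal X|}{N_n}\le d\cdot\frac{x}{dN_n}.$$

□

The bound is attained when $\mathcal X=\mathcal Y$ is a cherry star. The same flipping procedure gives a fact that will be needed for the cases of equality.

**Lemma 5.** *For $n\ge4$, the graph on $\mathbb T_n$ in which disjoint trees are adjacent is connected.*

**Proof.** By Proposition 1(iii), it suffices to find a tree disjoint from both $T$ and $T'$ when $T'$ is a flip of $T$ at an edge $e$. Start from the third tree containing $T\setminus\{e\}$, whose additional split is in neither $T$ nor $T'$. Flip the edges of $T\setminus\{e\}$ one after another. Each new split is incompatible with a member of $T\cap T'$, so it too is in neither tree. □

## 3. Leaf insertion

Let $e$ be an internal edge of $T\in\mathbb T_n$ and let $p\in E(T)\setminus\{e\}$. Exactly one part $S$ of $e$ properly contains a part of $p$, and we say that $p$ lies on the *$S$-side* of $e$. This relation depends only on the two splits, and not on $T$. There are $2|S|-2$ edges of $T$ on the $S$-side of $e$. The edge $e$ itself lies on neither side. We say that $e$ *separates* $p$ from $p'$ if they lie on opposite sides of $e$, in which case $p\ne p'$.

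A non-trivial split of $[n+1]$ is of one of two kinds.

- It is a cherry with a part $\{i,n+1\}$. It then belongs to $T^p$ if and only if $p$ is the pendant edge of leaf $i$.
- It is obtained from a non-trivial split $e$ of $[n]$ by adding $n+1$ to a part $S$. It then belongs to $T^p$ if and only if $e\in T$ and $p$ either equals $e$ or lies on the $S$-side of $e$.

Thus $T^p$ meets $(T')^{p'}$ if and only if

$$p=p'\text{ is pendant,}\quad\text{or}\quad\text{some }e\in T\cap T'\text{ does not separate }p\text{ from }p'.\tag{1}$$

Say that a set $F\subseteq E(T)$ *straddles* $e\in T$ if it contains an edge on each side of $e$. Large sets straddle many edges.

**Lemma 6.** *If $F\subseteq E(T)$ fails to straddle $z$ of the internal edges of $T\in\mathbb T_n$, then $|F|\le 2n-3-2z$.*

**Proof.** Since $z\le n-3$, we may assume that $|F|\ge2$. Let $R$ be the smallest subtree of $T$ containing $F$. The vertices of degree at least two in $R$ span a subtree, say with $k$ edges and $k+1$ vertices. Every edge of $R$ is incident to one of these vertices, so

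$$|F|\le 3(k+1)-k=2k+3.$$

Each of the $k$ edges is internal in $T$, and is straddled by $F$ because $R$ is minimal. Hence $k\le n-3-z$. □

For $\mathcal U\subseteq\mathbb T_{n+1}$ and $T\in\mathbb T_n$, define the *fiber*

$$\mathcal U_T=\{p\in E(T):T^p\in\mathcal U\}.$$

By Proposition 1(iv), $|\mathcal U|=\sum_T|\mathcal U_T|$. The next lemma shows that, with one exception, a straddled edge is not needed to make the underlying trees meet.

**Lemma 7.** *Let $\mathcal U,\mathcal V\subseteq\mathbb T_{n+1}$ be cross-intersecting, and let $T,T'\in\mathbb T_n$ have non-empty fibers $\mathcal U_T$ and $\mathcal V_{T'}$.*

(i) *If $T\cap T'=\varnothing$, then $\mathcal U_T=\mathcal V_{T'}=\{p\}$ for a pendant edge $p$.*

(ii) *If $\mathcal U_T$ straddles $e$, then $(T\setminus\{e\})\cap T'\ne\varnothing$ or $\mathcal V_{T'}=\{e\}$.*

(iii) *If $\mathcal U_T$ straddles $e$ and $\mathcal V_{T'}$ straddles $e'$, then $(T\setminus\{e\})\cap(T'\setminus\{e'\})\ne\varnothing$.*

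*The same statements hold with $\mathcal U$ and $\mathcal V$ interchanged.*

**Proof.** Part (i) is immediate from (1).

For (ii), suppose that $T\cap T'\subseteq\{e\}$. Since $|\mathcal U_T|\ge2$, part (i) gives $T\cap T'=\{e\}$. If $\mathcal V_{T'}$ contained some $p'\ne e$, we could choose $p\in\mathcal U_T$ on the opposite side of $e$, contradicting (1).

For (iii), suppose that the intersection is empty, so that $T\cap T'\subseteq\{e,e'\}$. Both fibers have at least two elements. Applying (ii) in both directions, we find that $e\ne e'$ and $T\cap T'=\{e,e'\}$. In particular, $e$ and $e'$ are compatible, so they have disjoint parts $S$ and $S'$, respectively.

Choose $p\in\mathcal U_T$ on the $S$-side of $e$ and $p'\in\mathcal V_{T'}$ on the $S'$-side of $e'$. A part of $p$ is properly contained in $S\subseteq[n]\setminus S'$, so $e'$ separates $p$ from $p'$. By symmetry, so does $e$. This contradicts (1). □

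## 4. An inequality for intersecting families

For $\mathcal F\subseteq\mathbb T_n$, let

$$\mathcal F^*=\{T\in\mathbb T_n:T\text{ meets every member of }\mathcal F\}.$$

Thus $\mathcal F$ is intersecting if and only if $\mathcal F\subseteq\mathcal F^*$. The statement that we prove by induction involves both families.

**Theorem 8.** *For $n\ge4$, every intersecting family $\mathcal F\subseteq\mathbb T_n$ satisfies*

$$(2n-6)|\mathcal F|+|\mathcal F^*|\le N_n.\tag{2}$$

*Equality holds if and only if $\mathcal F$ is empty or a cherry star.*

In words, at least $(2n-6)|\mathcal F|$ trees are disjoint from some member of $\mathcal F$. Inequalities of this form are known for independent sets in vertex-transitive graphs, where they follow from the value of the independence number; see Zhang [20]. That argument does not apply here, since relabeling leaves does not act transitively on $\mathbb T_n$ for $n\ge6$.

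**Proof of (2).** The three trees in $\mathbb T_4$ are pairwise disjoint. An intersecting family in $\mathbb T_4$ is therefore empty or a single tree, which is a cherry star, and equality holds in both cases.

Assume (2) for some $n\ge4$, and put $d=n-3\ge1$. Let $\mathcal U\subseteq\mathbb T_{n+1}$ be intersecting and let $\mathcal V=\mathcal U^*\supseteq\mathcal U$. We must show that

$$(2d+2)|\mathcal U|+|\mathcal V|\le(2d+3)N_n.\tag{3}$$

*Step 1: two intersecting families in $\mathbb T_n$.* Classify trees by their fibers:

$$\begin{aligned}
\mathcal A&=\{T:|\mathcal U_T|\ge2\}, &\qquad \mathcal G&=\{T:|\mathcal V_T|\ge2\},\\
\mathcal P&=\{T:\mathcal U_T\text{ is a single pendant edge}\}, & \mathcal H&=\{T:|\mathcal V_T|=1\},\\
\mathcal I&=\{T:\mathcal U_T\text{ is a single internal edge}\}.
\end{aligned}$$

Then $\mathcal A\subseteq\mathcal G$ and $\mathcal P\cup\mathcal I\subseteq\mathcal G\cup\mathcal H$. By Lemma 7(i), the families $\mathcal A\cup\mathcal I$ and $\mathcal G\cup\mathcal H$ are cross-intersecting. The first is contained in the second, so it is intersecting, and the induction hypothesis gives

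$$2d\,|\mathcal A\cup\mathcal I|+|\mathcal G\cup\mathcal H|\le N_n.\tag{4}$$

Let $\mathcal A^+$ consist of $\mathcal A$ together with both flips of $T$ at $e$, for all pairs $(T,e)$ such that $\mathcal U_T$ straddles $e$. Define $\mathcal G^+$ in the same way from $\mathcal G$ and the fibers of $\mathcal V$. Since $\mathcal U\subseteq\mathcal V$, we have $\mathcal A^+\subseteq\mathcal G^+$. We claim that

$$\mathcal A^+\cup\mathcal P\quad\text{and}\quad\mathcal G^+\quad\text{are cross-intersecting.}\tag{5}$$

A flip of $T$ at $e$ contains $T\setminus\{e\}$, so the four cases to be checked all follow from Lemma 7:

- a tree in $\mathcal A\cup\mathcal P$ meets a tree in $\mathcal G$, by (i);
- a flip added to $\mathcal A$ meets a tree in $\mathcal G$, by (ii);
- a tree in $\mathcal A\cup\mathcal P$ meets a flip added to $\mathcal G$, by (ii) with the families interchanged, because its $\mathcal U$-fiber is not a single internal edge;
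- a flip added to $\mathcal A$ meets a flip added to $\mathcal G$, by (iii).

Now put

$$\mathcal X=\mathcal A^+\cup(\mathcal P\cap\mathcal G^+),\qquad \mathcal Z=\mathcal G^+\cup\mathcal P.$$

The family $\mathcal X$ is contained in both families in (5), so each of its members meets every member of either family. Hence $\mathcal X\subseteq\mathcal G^+\subseteq\mathcal Z\subseteq\mathcal X^*$. A second use of the induction hypothesis gives

$$2d\,|\mathcal X|+|\mathcal Z|\le N_n.\tag{6}$$

*Step 2: the sizes of the fibers.* For $T\in\mathcal X$, let $z(T)\le d$ be the number of exits of $\mathcal X$ of the form $(T,e)$. Lemma 4, applied with $\mathcal Y=\mathcal X$, gives

$$\sum_{T\in\mathcal A}z(T)\ge|\mathcal X|-d\,|\mathcal X\setminus\mathcal A|=|\mathcal A|-(d-1)|\mathcal X\setminus\mathcal A|.$$

If $\mathcal U_T$ straddles $e$, then both flips at $e$ lie in $\mathcal X$, so $(T,e)$ is not an exit. By Lemma 6, $|\mathcal U_T|\le2d+3-2z(T)$ for $T\in\mathcal A$. Summing over all fibers, we obtain

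$$|\mathcal U|\le(2d+1)|\mathcal A|+(2d-2)|\mathcal X\setminus\mathcal A|+|\mathcal P\cup\mathcal I|.\tag{7}$$

Lemma 4 also applies with $\mathcal Y=\mathcal G^+$. It shows that $\mathcal G^+$ has at least $|\mathcal X|-d\,|\mathcal G^+\setminus\mathcal G|$ exits $(T,e)$ with $T\in\mathcal G$. At each of them, $\mathcal V_T$ fails to straddle $e$. Lemma 6 now yields

$$|\mathcal V|\le(2d+3)|\mathcal G|-2|\mathcal X|+2d\,|\mathcal G^+\setminus\mathcal G|+|\mathcal H|.\tag{8}$$

*Step 3: comparison.* Define two functions on $\mathbb T_n$ by

$$\begin{aligned}
f&=(2d+2)\bigl((2d+1)\mathbf 1_{\mathcal A}+(2d-2)\mathbf 1_{\mathcal X\setminus\mathcal A}+\mathbf 1_{\mathcal P\cup\mathcal I}\bigr)\\
&\qquad+(2d+3)\mathbf 1_{\mathcal G}-2\cdot\mathbf 1_{\mathcal X}+2d\,\mathbf 1_{\mathcal G^+\setminus\mathcal G}+\mathbf 1_{\mathcal H},\\[4pt]
g&=(2d+1)\bigl(2d\,\mathbf 1_{\mathcal X}+\mathbf 1_{\mathcal Z}\bigr)+2\bigl(2d\,\mathbf 1_{\mathcal A\cup\mathcal I}+\mathbf 1_{\mathcal G\cup\mathcal H}\bigr).
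\end{aligned}$$

By (7) and (8), the left-hand side of (3) is at most $\sum_Tf(T)$. By (4) and (6), we have $\sum_Tg(T)\le(2d+3)N_n$. It remains to check that $f\le g$.

Let $\mathcal O=\mathbb T_n\setminus(\mathcal X\cup\mathcal P\cup\mathcal I)$. Since $\mathcal P\cap\mathcal G^+\subseteq\mathcal X\subseteq\mathcal G^+$, the eight classes in Table 1 partition $\mathbb T_n$. Rows 2 and 3 use the bound

$$(2d+3)\mathbf 1_{\mathcal G}+2d\,\mathbf 1_{\mathcal G^+\setminus\mathcal G}+\mathbf 1_{\mathcal H}\le2d+3.$$

Rows 3–5 use $\mathcal P\cup\mathcal I\subseteq\mathcal G\cup\mathcal H$.

**Table 1.** Values of $f$ and $g$

| Row | Class of $T$ | $f(T)$ | $g(T)$ |
|---|---|---|---|
| 1 | $\mathcal A$ | $(2d+1)(2d+3)$ | $(2d+1)(2d+3)$ |
| 2 | $\mathcal X\setminus\mathcal A$ | $\le4d^2+4d-1$ | $\ge4d^2+4d+1$ |
| 3 | $(\mathcal I\cap\mathcal G^+)\setminus\mathcal X$ | $\le4d+5$ | $6d+3$ |
| 4 | $\mathcal I\setminus\mathcal G^+$ | $2d+3$ | $4d+2$ |
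| 5 | $\mathcal P\setminus\mathcal G^+$ | $2d+3$ | $2d+3$ |
| 6 | $\mathcal O\cap\mathcal G$ | $2d+3$ | $2d+3$ |
| 7 | $\mathcal O\cap(\mathcal G^+\setminus\mathcal G)$ | $2d+\mathbf 1_{\mathcal H}(T)$ | $2d+1+2\cdot\mathbf 1_{\mathcal H}(T)$ |
| 8 | $\mathcal O\setminus\mathcal G^+$ | $\mathbf 1_{\mathcal H}(T)$ | $2\cdot\mathbf 1_{\mathcal H}(T)$ |

As $d\ge1$, we have $f\le g$ in every row. This proves (3) and completes the induction. □

## 5. Extremal families and cross-intersecting families

The empty family gives equality in (2). If $\mathcal F$ is a cherry star, then $(2n-5)|\mathcal F|=N_n$ and $\mathcal F\subseteq\mathcal F^*$. So (2) is again an equality, and

$$\mathcal F^*=\mathcal F\qquad\text{for every cherry star }\mathcal F.\tag{9}$$

We now show that there are no other cases.

**Proof of the equality statement in Theorem 8.** The case $n=4$ was treated above. Assume the statement for some $n\ge4$, keep the notation of Section 4, and suppose that (3) is an equality. Then $f=g$ everywhere, and both (4) and (6) are equalities.

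Row 2 of Table 1 forces $\mathcal X=\mathcal A$. By the induction hypothesis, each of $\mathcal A$ and $\mathcal A\cup\mathcal I$ is empty or a cherry star, and

$$\mathcal Z=\mathcal A^*,\qquad\mathcal G\cup\mathcal H=(\mathcal A\cup\mathcal I)^*.\tag{10}$$

*Case 1: $\mathcal A=\varnothing$.* Then $\mathcal X=\varnothing$ and $\mathcal Z=\mathbb T_n$, so $\mathcal P$ and $\mathcal G^+$ are complementary in $\mathbb T_n$. They are cross-intersecting by (5), so one of them is empty by Lemma 5.

If $\mathcal P=\mathbb T_n$, then Lemma 7(i) shows that disjoint trees have the same $\mathcal U$-fiber. By Lemma 5, all fibers consist of the pendant edge of one leaf $i$. Thus $\mathcal U$ is the star of the cherry with part $\{i,n+1\}$.

Otherwise $\mathcal P=\varnothing$ and $\mathcal G^+=\mathbb T_n$. If $\mathcal I$ were a cherry star, then (9) and (10) would give $\mathcal G\cup\mathcal H=\mathcal I$. Any tree outside $\mathcal I$ would then belong to row 7, where $f<g$. Hence $\mathcal I=\varnothing$, and so $\mathcal U=\varnothing$.

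*Case 2: $\mathcal A$ is the star of a cherry $a$.* All cherry stars have the same size, so $\mathcal I=\varnothing$. By (9) and (10), $\mathcal G\cup\mathcal H=\mathcal A$. The fibers of $\mathcal U$ and $\mathcal V$ are therefore empty outside $\mathcal A$, and have at least two elements on $\mathcal A$.

Consider $T,T'\in\mathcal A$ with $T\cap T'=\{a\}$. Both $\mathcal U_T$ and $\mathcal U_{T'}$ contain an edge other than $a$. Apply (1) to the pairs of fibers $(\mathcal U_T,\mathcal V_{T'})$ and $(\mathcal V_T,\mathcal U_{T'})$. Since $\mathcal U\subseteq\mathcal V$, this shows that all edges of $(\mathcal V_T\cup\mathcal V_{T'})\setminus\{a\}$ lie on the same side of $a$.

For $n\ge5$, deleting one leaf of the cherry identifies $\mathcal A$ with $\mathbb T_{n-1}$, and turns the relation $T\cap T'=\{a\}$ into disjointness. By Lemma 5, there is a single part $S$ of $a$ such that $\mathcal V_T\setminus\{a\}$ lies on the $S$-side of $a$ for every $T\in\mathcal A$. For $n=4$, the family $\mathcal A$ has one member, and the same conclusion follows by taking $T'=T$.

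Every member of $\mathcal V$ thus contains the split $a'=\{S\cup\{n+1\},[n]\setminus S\}$, and

$$|\mathcal U|\le|\mathcal V|\le(2|S|-1)|\mathcal A|\le(2n-5)N_{n-1}=N_n.$$

Equality in (3) requires equality throughout. So $|S|=n-2$, the split $a'$ is a cherry, and $\mathcal U$ is its star. □

**Proof of Theorem 2 and Corollary 3.** For intersecting $\mathcal F$ we have $\mathcal F\subseteq\mathcal F^*$, so (2) gives $(2n-5)|\mathcal F|\le N_n$. This is the required bound. If it is attained, then $\mathcal F$ is non-empty and gives equality in (2), so it is a cherry star.

For the corollary, attach a leaf $m+1$ to the root. This identifies rooted binary trees on $[m]$ with $\mathbb T_{m+1}$, and clades of sizes $2,\dots,m-1$ with non-trivial splits. The cherries correspond to the clades of size $2$ or $m-1$. □

Hilton [8] found the largest total size of several pairwise cross-intersecting families of $r$-element sets. Theorem 8 gives the answer for trees, by a standard decomposition of the union of the families; compare Borg [2].

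**Corollary 9.** *Let $n\ge4$ and $k\ge2$. If $\mathcal F_1,\dots,\mathcal F_k\subseteq\mathbb T_n$ are pairwise cross-intersecting, then*

$$\sum_{j=1}^k|\mathcal F_j|\le\max\{k,\,2n-5\}\,(2n-7)!!,$$

*and this bound is attained.*

**Proof.** Let $\mathcal F$ consist of the trees that belong to at least two of the families. Each such tree meets every tree in the union of the families. Hence $\mathcal F$ is intersecting, the union lies in $\mathcal F^*$, and

$$\sum_{j=1}^k|\mathcal F_j|\le(k-1)|\mathcal F|+|\mathcal F^*|\le N_n+(k-2n+5)|\mathcal F|.$$

The bound follows from $0\le|\mathcal F|\le N_{n-1}$. For $k\le2n-5$, it is attained by taking one family to be $\mathbb T_n$ and the others empty. For $k\ge2n-5$, it is attained by $k$ copies of a cherry star. □

Lemma 4 holds, with the same proof, for the facets of any pure flag complex without boundary: at each step one chooses uniformly among the other facets that contain the remaining vertices. The property special to trees is Proposition 1(iv), that every tree has the same number of extensions by one leaf. For the triangulations in Kalai's conjecture [11], contracting a fixed side of the polygon has fibers of varying size, so the induction given here does not apply as it stands.

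## References

[1] Billera, L.J., Holmes, S.P. and Vogtmann, K. (2001). Geometry of the space of phylogenetic trees. *Adv. in Appl. Math.* **27** 733–767.

[2] Borg, P. (2009). A short proof of a cross-intersection theorem of Hilton. *Discrete Math.* **309** 4750–4753.

[3] Buneman, P. (1971). The recovery of trees from measures of dissimilarity. In *Mathematics in the Archaeological and Historical Sciences* 387–395. Edinburgh Univ. Press.

[4] Chang, F., Liu, H. and Liu, M. (2026). A proof of Chvátal's conjecture via a sharp correlation inequality. Preprint. arXiv:2609.19123.

[5] Ellis, D., Filmus, Y. and Friedgut, E. (2026). Chvátal's conjecture: a proof from The Book. Preprint. arXiv:2609.28404.

[6] Erdős, P., Ko, C. and Rado, R. (1961). Intersection theorems for systems of finite sets. *Quart. J. Math. Oxford Ser. (2)* **12** 313–320.

[7] Frankl, P., Hurlbert, G., Ihringer, F., Kupavskii, A., Lindzey, N., Meagher, K. and Pantangi, V.R.T. (2025). Intersecting families of spanning trees. Preprint. arXiv:2502.08128.

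[8] Hilton, A.J.W. (1977). An intersection theorem for a collection of families of subsets of a finite set. *J. London Math. Soc. (2)* **15** 369–376.

[9] Holroyd, F., Spencer, C. and Talbot, J. (2005). Compression and Erdős–Ko–Rado graphs. *Discrete Math.* **293** 155–164.

[10] Jerrum, M. and Sinclair, A. (1989). Approximating the permanent. *SIAM J. Comput.* **18** 1149–1178.

[11] Kalai, G. Question on intersecting families of triangulations. MathOverflow. Restated as Conjecture 1.1 in [15].

[12] Kupavskii, A. and Zakharov, D. (2024). Spread approximations for forbidden intersections problems. *Adv. Math.* **445** 109653.

[13] Leader, I. and Tan, T.S. (2026). Some results on intersecting families of triangulations. Preprint. arXiv:2610.39116.

[14] McCullagh, P., Pitman, J. and Winkel, M. (2008). Gibbs fragmentation trees. *Bernoulli* **14** 988–1002.

[15] Olarte, J.A., Santos, F., Spreer, J. and Stump, C. (2020). The EKR property for flag pure simplicial complexes without boundary. *J. Combin. Theory Ser. A* **172** 105205. arXiv:1710.02518.

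[16] Rémy, J.-L. (1985). Un procédé itératif de dénombrement d'arbres binaires et son application à leur génération aléatoire. *RAIRO Inform. Théor.* **19** 179–195.

[17] Robinson, D.F. (1971). Comparison of labeled trees with valency three. *J. Combin. Theory Ser. B* **11** 105–119.

[18] Robinson, D.F. and Foulds, L.R. (1981). Comparison of phylogenetic trees. *Math. Biosci.* **53** 131–147.

[19] Semple, C. and Steel, M. (2003). *Phylogenetics*. Oxford Univ. Press.

[20] Zhang, H. (2011). Primitivity and independent sets in direct products of vertex-transitive graphs. *J. Graph Theory* **67** 218–225.
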